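\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}

\title[]{Large perturbations of radial solutions to the supercritical defocusing NLW}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the energy supercritical defocusing wave equation outside a ball of $\R^n$, $n\ge3$. We prove that the set of data with a global bounded solution contains balls of arbitrarily large radius in a weighted Sobolev space: for each $L$ there is one smooth radial datum $w$ such that the solution with data $w+v$ is global and scatters for every $v$ of norm at most $L$, radial or not. The result covers all supercritical odd powers, and all real $p>5$ when $n=3$. For odd powers it also holds on the whole space, for perturbations vanishing on a fixed ball, including the cases where blow up is known to occur. The datum $w$ is a train of thin outgoing pulses, which act on the rest of the solution as a large positive mass. The same method gives solutions which scatter in the past and blow up in the future.
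\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We study real valued solutions, for $t\ge0$, of
\begin{equation}\label{eq:nlw}
  \square u+f(u)=0,\qquad (u,u_t)|_{t=0}=(u_0,u_1),\qquad f(u)=|u|^{p-1}u,
\end{equation}
where $\square=\partial_t^2-\Delta$. The space variable ranges over $\R^n$, or over $\Omega=\{|x|>1\}$ with the Dirichlet condition on $\partial\Omega$. Throughout, $n\ge3$ and the power is \emph{supercritical}, that is, $p>1+\frac4{n-2}$.

In this range smooth solutions can blow up. This was shown by Tao \cite{Tao} for certain systems, and in \cite{SWZ1,BC} for complex valued solutions. For real solutions it was proved by Cadiot, Ionescu and Palasek \cite{CIP} when $(n,p)$ is $(9,3)$, $(7,5)$ or $(6,7)$, and in higher dimensions, and by Shao, Wei and Zhang \cite{SWZ2} when $n\ge4$ and $p$ is large and odd. By finite speed of propagation these examples can be placed in $\Omega$ as well. It is therefore natural to ask how large the set of data with global solutions is.

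This set contains the small data \cite{LS}, and several special families of large data \cite{KS,BS,DWZ}. Colombo and Haffter \cite{CH} treat arbitrary bounded sets of data in $\R^3$, provided $p-5$ is small in terms of the bound. The closest result to ours is due to D'Ancona \cite{Dan}. He observed that radial solutions on $\Omega$ are global for every $p$. For $p>n+3$ he proved that the solution remains global when smooth, decaying radial data are changed by a nonradial term which is small enough in a high Sobolev norm. In these works, once $p$ is fixed, the arbitrary part of the data is subject to a smallness condition.

We show that this condition can be removed by a suitable choice of the radial solution. Call a datum \emph{regular} if \eqref{eq:nlw} has a solution $u\in C([0,\infty);H^1_0)\cap C^1([0,\infty);L^2)$ such that
\begin{equation}\label{eq:regular}
  u\in L^\infty_{t,x},\qquad f(u)\in L^1_tL^2_x
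\end{equation}
globally in time. Such a solution is unique among bounded solutions, and it scatters to a free wave in the energy norm. If $p$ is odd and the datum is smooth, with the compatibility conditions in the case of $\Omega$, then $u$ is smooth. For $v=(v_0,v_1)$ we write
\[
  \|v\|_{X^s}=\sum_{|\alpha|\le s}\|\langle x\rangle^s\partial^\alpha v_0\|_{L^2}
  +\sum_{|\alpha|\le s-1}\|\langle x\rangle^s\partial^\alpha v_1\|_{L^2},
\]
and on $\Omega$ we include the condition $v_0|_{\partial\Omega}=0$ in the definition of $X^s$. We assume that
\begin{equation}\label{eq:p}
  p\ \text{is a supercritical odd integer},\qquad\text{or}\qquad p>\Big\lfloor\frac{n+7}2\Big\rfloor .
\end{equation}
This includes the range $p>n+3$ of \cite{Dan}, and every supercritical power when $n=3$. Our main results are the following.

\begin{theorem}\label{the:ext}
Assume \eqref{eq:p}. There is an integer $s=s(n)$ with the following property. For every $L>0$ there is a radial datum $w\in C_c^\infty(\Omega)^2$ such that $w+v$ is a regular datum on $\Omega$ for all $v$ with $\|v\|_{X^s}\le L$.
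\end{theorem}

The obstacle is not essential.

\begin{theorem}\label{the:whole}
Let $p$ be a supercritical odd integer. There is an integer $s=s(n)$ with the following property. For every $L>0$ there is a radial datum $w\in C_c^\infty(\R^n)^2$ such that $w+v$ is a regular datum on $\R^n$ for all $v$ which vanish for $|x|<1$ and satisfy $\|v\|_{X^s}\le L$.
\end{theorem}

The point of both statements is that $w$ does not depend on $v$. After a translation, Theorem \ref{the:whole} shows that for every $L$ there is a single $w\in C_c^\infty(\R^n)^2$ such that
\[
  w+\{v:\ \operatorname{supp}v\subset\{|x|\le L\},\ \|v\|_{H^s\times H^{s-1}}\le L\}
\]
consists of regular data. For the pairs $(n,p)$ of \cite{CIP,SWZ2} and large $L$, some of these $v$ blow up when $w$ is absent.

The method also shows that the scattering operator cannot be defined on all asymptotic states.

\begin{theorem}\label{the:blow}
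Let $(n,p)$ be $(9,3)$, $(7,5)$ or $(6,7)$. There is a smooth solution of $\square u+u^p=0$ on $\R^n$, with compactly supported data, which exists for all $t\le0$, scatters as $t\to-\infty$, and blows up at a finite positive time.
\end{theorem}

\begin{remark}
Whenever blow up occurs for some datum in $C_c^\infty(\R^n)^2$, the datum $w$ must depend on $L$, and some weight in the norm is necessary. Indeed, a datum which blows up can be translated far away from the support of any given $w$.
\end{remark}

\begin{remark}
These results do not decide whether a prescribed datum is regular, nor do they determine the pairs $(n,p)$ for which blow up occurs. The datum $w$ has very large energy, and Theorems \ref{the:ext} and \ref{the:whole} concern positive times only.
\end{remark}

We describe the idea of the proof. Let $W(t-|x|)$ be an outgoing pulse of width $\delta$, normalized by $\int f'(W)=M$, so that its height is of order $(M/\delta)^{1/(p-1)}$. We let it oscillate so fast that its self-interaction $f(W)$ averages out. As $\delta\to0$, the only effect of the pulse on the rest of the solution comes from the linear term $f'(W)v$, which becomes a mass of strength $M$ concentrated on a light cone. A wave crossing this cone is transformed by an explicit integral operator with kernel $J_0(2\sqrt{M\tau})$, which tends to zero as $M\to\infty$. This is where the defocusing sign is used. Thus the pulse sweeps up whatever it meets and carries it to infinity.

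We place finitely many pulses so close together that no singularity can form between two of them. Each pulse is chosen much stronger than those outside it. Behind the last one the solution is small.

Several ingredients have precedents. Thin pulses of large amplitude come from Christodoulou's short pulse method \cite{Chr}; see \cite{MPY,DWZ} for semilinear equations. The creation of a large mass by fast oscillations underlies the triviality results \cite{AHR,OOR} for stochastic wave equations. The transmission operator is a form of Volkov's solution \cite{Vol} for a particle in a plane wave. High frequency data are used to produce a prescribed nonlinear effect in \cite{CR}, and the use of a large auxiliary solution to flush out an unknown state is reminiscent of Coron's return method \cite{Cor}.

Section \ref{sec:lin} collects the linear estimates, and the pulses are constructed in Section \ref{sec:pulses}. Theorems \ref{the:ext}, \ref{the:whole} and \ref{the:blow} are proved in Sections \ref{sec:ext}, \ref{sec:whole} and \ref{sec:blow} respectively.

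\section{Linear theory}\label{sec:lin}

We set
\[
  k=\frac{n-1}2,\qquad \sigma=k(p-1),\qquad \nu=\sigma-2,\qquad m=\Big\lfloor\frac{n+3}2\Big\rfloor .
\]
Then $m-1>k$. By \eqref{eq:p} we have $f\in C^{m+2}$ and $\nu\ge2$, and $\nu$ is an integer if $p$ is odd. In polar coordinates $x=r\theta$, the function $\psi=r^ku$ satisfies
\begin{equation}\label{eq:polar}
  \psi_{tt}-\psi_{rr}+r^{-2}\Lambda\psi+r^{-\sigma}f(\psi)=0,\qquad
  \Lambda=-\Delta_{\mathbb S^{n-1}}+k(k-1)\ge0 .
\end{equation}
We regard $\psi$ as a function of two variables with values in $H^l=H^l(\mathbb S^{n-1})$, normed by $|\psi|_l=\|(1+\Lambda)^{l/2}\psi\|_{L^2}$. For $l>k$ this space is an algebra contained in $L^\infty$. Moser's inequality gives
\begin{equation}\label{eq:moser}
  |f(\psi)|_l\lesssim\|\psi\|_{L^\infty}^{p-1}|\psi|_l\lesssim|\psi|_l^p
\end{equation}
for integers $k<l\le m+2$, and for all integers $l>k$ if $p$ is odd.

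\subsection{An energy estimate on outgoing cones}
In the variables
\[
  \eta=t-r,\qquad y=-\frac1{t+r},
\]
equation \eqref{eq:polar} becomes
\begin{equation}\label{eq:null}
  \psi_{y\eta}+a\Lambda\psi+bf(\psi)=0,\qquad
  a=(1+y\eta)^{-2},\qquad b=2^\nu|y|^\nu(1+y\eta)^{-\sigma}.
\end{equation}
The surface $t=T$ is given by $y=y_T(\eta)=-1/(2T-\eta)$. We work on \emph{strips}
\[
  \eta_0\le\eta\le\eta_1,\qquad \gamma(\eta)\le y\le y_T(\eta),
\]
of two types:
\begin{itemize}
\item[(I)] $\eta_1\le-1$ and $\gamma(\eta)=1/\eta$, so that the \emph{entry curve} $y=\gamma(\eta)$ is the surface $t=0$;
\item[(II)] $-3\le\eta_0<\eta_1\le-2$ and $\gamma(\eta)=-1$, so that the entry curve is an incoming cone.
\end{itemize}
In both cases $-1\le y<0$ and $1\le1+y\eta\le4$. No constant below depends on $T$. For a function $h$ on an interval of the variable $y$ we put
\[
  \|h\|_{j,l}=\sum_{i<j}\|\partial_y^ih\|_{L^\infty H^l}+\|\partial_y^jh\|_{L^2H^l},
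\]
and $z(\eta)$ denotes the restriction of $z$ to a slice of the strip.

\begin{lemma}\label{lem:energy}
If $z_{y\eta}+a\Lambda z=F$ on a strip, then
\[
  \|z(\eta)\|_{1,l}\lesssim\|z(\eta_0)\|_{1,l}+|z(\eta,\gamma(\eta))|_l+\mathcal D
  +\int_{\eta_0}^\eta\|F(\eta')\|_{L^2H^l}\,d\eta',
\]
where
\[
  \mathcal D^2=\int_{\eta_0}^\eta\big(|z|_{l+1}^2+|\gamma'|\,|z_y|_l^2\big)\Big|_{y=\gamma(\eta')}d\eta'.
\]
\end{lemma}

\begin{proof}
We use the multiplier $a^{-1}z_y$, which is a form of the $r^2$ weighted multiplier of \cite{DR}. With scalar products in $H^l$,
\[
  \partial_\eta(a^{-1}|z_y|_l^2)+\partial_y\langle\Lambda z,z\rangle
  =2a^{-1}\langle F,z_y\rangle+2y(1+y\eta)|z_y|_l^2 .
\]
The last term is nonpositive. Integrate over the strip. The terms on $y=y_T$ have a favourable sign, since $y_T'<0$ and $\Lambda\ge0$, and those on the entry curve are bounded by $C\mathcal D^2$. This gives the estimate for $\|z_y(\eta)\|_{L^2H^l}$. Integrating in $y$ from the entry curve, we bound $\|z(\eta)\|_{L^\infty H^l}$. The computation extends by density from smooth to finite energy solutions.
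\end{proof}

\subsection{Transmission through a large mass}
Fix a strip and put $y_0=\gamma(\eta_0)$, $b_0=b(\eta_0,\cdot)$. Define
\[
  \tau(y)=\int_{y_0}^yb_0,\qquad Ih(y)=\int_{y_0}^yb_0h,\qquad T_\mu=e^{-\mu I}\quad(\mu\ge0).
\]
Thus $Z=T_\mu h$ solves $Z_{\mu y}+b_0Z=0$ for $y>y_0$, with $Z=h$ at $\mu=0$ and $Z=h(y_0)$ at $y=y_0$. We extend $T_\mu h$ to $y<y_0$ by the constant value $h(y_0)$. Let $D=y\partial_y$ and $\vartheta=\frac1{4(\nu+1)}$.

\begin{lemma}\label{lem:sweep}
For all $M>0$,
\begin{equation}\label{eq:sweep1}
  \|T_Mh\|_{L^\infty H^l}\le|h(y_0)|_l+CM^{-\vartheta}\|h\|_{1,l}.
\end{equation}
If $j\ge0$ and $\partial_y^ih(y_0)=0$ for $0\le i\le j$, then
\begin{equation}\label{eq:sweep2}
  \|D^j\partial_yT_Mh\|_{L^2H^l}\le C_jM^{-\vartheta}\|h\|_{j+2,l}.
\end{equation}
The constants do not depend on the strip.
\end{lemma}

\begin{proof}
In the variable $\tau$, the operator $I$ is integration from $0$. Hence $T_M1=\sum_i(-M\tau)^i/(i!)^2=J_0(2\sqrt{M\tau})$. By superposition,
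\begin{equation}\label{eq:kernel}
  T_Mh(y)=K(y,y_0)h(y_0)+\int_{y_0}^yK(y,y')h'(y')\,dy',\qquad
  K(y,y')=J_0\Big(2\sqrt{M(\tau(y)-\tau(y'))}\Big).
\end{equation}
Since $b_0\simeq|y|^\nu$, we have $\tau(y)-\tau(y')\gtrsim(y-y')^{\nu+1}$ for $y'<y<0$. Moreover $|J_0(2\sqrt x)|\le\min\{1,Cx^{-1/4}\}$ for $x>0$. Therefore
\begin{equation}\label{eq:K}
  |K|\le1,\qquad |K(y,y')|\lesssim M^{-\vartheta}(y-y')^{-1/4},
\end{equation}
and \eqref{eq:sweep1} follows from the Cauchy--Schwarz inequality.

Now let $c_i=i(\nu+1)$. Since $\partial_y=b_0\partial_\tau$, the operator $D^j\partial_y$ is a combination, with bounded coefficients, of $|y|^{c_i-1}\partial_\tau^i$ for $1\le i\le j+1$. For these $i$ the vanishing assumption gives $\partial_\tau^iT_Mh=T_M\partial_\tau^ih$. Furthermore,
\[
  |\partial_\tau^ih(y_0)|_l\lesssim|y_0|^{1-c_i}\|h\|_{j+2,l},\qquad
  |\partial_y\partial_\tau^ih|_l\lesssim|y|^{-c_i}|h'|_l+|y|^{1-c_i}\sum_{q=2}^{i+1}|\partial_y^qh|_l .
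\]
Insert these bounds and \eqref{eq:K} into \eqref{eq:kernel}, applied to $\partial_\tau^ih$. We have $|y|\le|y'|$ in the integral, and by scaling
\[
  \int_{-\infty}^y(y-y')^{-1/4}|y|^{c_i-1}|y'|^{-c_i}\,dy'=C|y|^{-1/4}.
\]
We obtain
\[
  |y|^{c_i-1}|\partial_\tau^iT_Mh(y)|_l\lesssim
  M^{-\vartheta}\big((y-y_0)^{-1/4}+|y|^{-1/4}\big)\|h\|_{j+2,l}.
\]
The right hand side is square integrable in $y$, which proves \eqref{eq:sweep2}.
\end{proof}

\subsection{An estimate near the obstacle}
The next bound is of Morawetz type \cite{Mor}.

\begin{lemma}\label{lem:mor}
Let $\psi_{tt}-\psi_{rr}+r^{-2}\Lambda\psi=F$ for $0\le t\le T$, $1\le r\le t+1$, with $\psi(t,1)=0$. Let $g(y)$ be the trace of $\psi$ on $\eta=-1$. For $0<\varepsilon\le1$ we have, with norms taken on this region,
\[
  \|\psi_r\|_{L^\infty_tL^2_rH^l}+\|r^{-\frac{1+\varepsilon}2}\psi_r\|_{L^2_tL^2_rH^l}
  \le C_\varepsilon\big(\|g\|_{1,l+1}+\|F\|_{L^1_tL^2_rH^l}\big).
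\]
\end{lemma}

\begin{proof}
Let $\omega=\frac12-\frac14r^{-\varepsilon}$, $e=|\psi_t|_l^2+|\psi_r|_l^2$ and $P=r^{-2}\langle\Lambda\psi,\psi\rangle$. Then
\begin{multline*}
  \partial_t\Big[\tfrac12(e+P)+\omega\langle\psi_t,\psi_r\rangle\Big]
  -\partial_r\Big[\langle\psi_t,\psi_r\rangle+\tfrac\omega2(e-P)\Big]\\
  +\tfrac12\omega'e-\tfrac12(\omega r^{-2})'\langle\Lambda\psi,\psi\rangle
  =\langle F,\psi_t+\omega\psi_r\rangle .
\end{multline*}
Here $\frac14\le\omega\le\frac12$, $\omega'=\frac\varepsilon4r^{-1-\varepsilon}$ and $(\omega r^{-2})'\le0$. On integrating, the boundary $r=1$ contributes $\frac\omega2|\psi_r|_l^2\ge0$ to the left hand side. The flux entering through $\eta=-1$ is
\[
  \frac12\int\big((1+\omega)|\psi_t+\psi_r|_l^2+(1-\omega)P\big)\,dt\lesssim\|g\|_{1,l+1}^2 .
\]
The estimate follows by the Cauchy--Schwarz inequality.
\end{proof}

\section{The radial pulses}\label{sec:pulses}

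We first reduce Theorems \ref{the:ext} and \ref{the:whole} to a priori estimates. Uniformly bounded solutions depend continuously on their data in $H^1\times L^2$, on bounded time intervals. It is therefore enough to bound the norms in \eqref{eq:regular} uniformly for compactly supported $v$, which on $\R^n$ we also take to be smooth.

On $\R^n$, with $p$ odd, there is a maximal smooth solution, and it can be continued as long as it is bounded \cite{SS}. On $\Omega$ we use finite energy solutions whose angular derivatives of order at most $m+2$ also have finite energy. They exist locally by the usual contraction argument, because rotations preserve the boundary condition and $|\psi(t,r)|_l\le r^{1/2}\|\psi_r(t)\|_{L^2H^l}$. By \eqref{eq:moser} and Gronwall's lemma, they too can be continued as long as they are bounded.

From now on $\psi$ denotes a solution on a time interval $[0,T]$. Note that the region $\eta\le\eta_0\le-1$ does not feel the obstacle, and that $\psi$ is determined there by the data on $r\ge-\eta_0$.

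\subsection{Two preliminary bounds}
\begin{lemma}\label{lem:persist}
Let $\eta_0\le-1$. Suppose that $|\psi|\le B_0$ for $\eta\le\eta_0$, and that the data have $X^s$ norm at most $B_0$ on $r\ge-\eta_0$. If $s$ is large in terms of $n$, then
\[
  \|\psi(\eta_0)\|_{1,m+2}+\|\psi(\eta_0)\|_{2,m}\le C(B_0).
\]
If $p$ is odd, then $\|\psi(\eta_0)\|_{j,l}\le C(B_0)$ for any given $j,l$, provided $s$ is large in terms of $n,j,l$.
\end{lemma}

\begin{proof}
On strips of type I we have $b\lesssim|\eta|^{-\nu}$, which is integrable at $-\infty$. Apply Lemma \ref{lem:energy}, starting from a slice on which $\psi$ vanishes, and use \eqref{eq:moser} and Gronwall's lemma. This bounds $\|\psi(\eta)\|_{1,l}$ by a weighted norm of the data on $r\ge-\eta$. Hence, for any fixed $q$, we get $\|\psi(\eta)\|_{1,l}\le C|\eta|^{-q}$ if $s$ is large. Here $l\le m+2$ unless $p$ is odd.

Next, integrate \eqref{eq:null} along an incoming ray:
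\[
  \psi_y(\eta,y)=\psi_y(1/y,y)-\int_{1/y}^\eta\big(a\Lambda\psi+bf(\psi)\big)(\eta',y)\,d\eta'.
\]
Differentiate this identity $j\ge1$ times in $y$. The terms at $\eta'=1/y$ are expressed through the data and powers of $r$. The derivatives of $a$ and $b$ grow at most polynomially in $|\eta'|$. By Minkowski's inequality, a bound for $\|\psi(\eta)\|_{j,l+2}$ with sufficient decay in $\eta$ thus gives one for $\|\psi(\eta)\|_{j+1,l}$, with a fixed loss of decay. For general $p$ this step is needed only with $j=1$ and $l=m$. For odd $p$ both $f$ and $b$ are smooth, and it can be repeated.
\end{proof}

The next lemma is a local existence statement in the variable $\eta$. It allows the function on the first slice to have a very large derivative in $y$.

\begin{lemma}\label{lem:slab}
For each $A\ge1$ there is $\ell(A)>0$ such that the following holds on any strip of type I with $\eta_1-\eta_0\le\ell(A)$. Suppose that $|\psi|_{m+1}+|\psi_y|_m\le A$ on the entry curve, and that $\psi(\eta_0)=H+z_0$, where $H=H(y)$ is constant for $y\le1/\eta_0$ and
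\[
  \|H\|_{L^\infty H^{m+2}}\le A,\qquad \|z_0\|_{1,m}\le A .
\]
Then $|\psi|_m\le CA$ on the strip.
\end{lemma}

\begin{proof}
The function $z=\psi-H(y)$ satisfies $z_{y\eta}+a\Lambda z=-a\Lambda H-bf(H+z)$. On the entry curve $H_y=0$, so $|z|_{m+1}+|z_y|_m\le2A$ there. Let $S(\eta)$ be the supremum of $\|z(\eta')\|_{1,m}$ for $\eta'\le\eta$. For $\ell\le1$, Lemma \ref{lem:energy} and \eqref{eq:moser} give
\[
  S\le CA+C\ell(A+S)^p .
\]
A continuity argument concludes the proof.
\end{proof}

\subsection{A single pulse}
Fix a smooth odd function $\varphi$ of period $1$ which vanishes near the integers, normalized by $\int_0^1f'(\varphi)=1$. Since $f$ is odd, $\int_0^1f(\varphi)=0$. Put $\kappa=\frac1{p-1}\le\frac12$. For $M\ge1$ and $1/\delta\in\mathbb N$ define
\[
  W(\eta)=(M/\delta)^\kappa\,\varphi\Big(\frac{\eta-\eta_0}{\delta^2}\Big)
  \quad\text{for }\eta_0\le\eta\le\eta_0+\delta,
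\]
and $W=0$ elsewhere. We call $W$ the \emph{pulse} with parameters $(\eta_0,M,\delta)$. The functions
\[
  \mu(\eta)=\int_{\eta_0}^\eta f'(W),\qquad Q(\eta)=\int_{\eta_0}^\eta f(W)
\]
satisfy
\begin{equation}\label{eq:muQ}
  0\le\mu\le M=\mu(\eta_0+\delta),\qquad |Q|\le C_M\delta^{1-\kappa},\qquad Q(\eta_0+\delta)=0 .
\end{equation}
The \emph{datum of the pulse} is the Cauchy datum at $t=0$ of $r^{-k}W(t-r)$. It is smooth, radial, and supported where $-\eta_0-\delta<r<-\eta_0$.

\begin{lemma}\label{lem:layer}
Let $l=m$, or let $l>k$ be any integer if $p$ is odd. Let $\psi$ solve \eqref{eq:null} on a strip with $\eta_1=\eta_0+\delta$, and put $h=\psi(\eta_0)$. Assume that $\|h\|_{1,l+2}\le B$, and that on the entry curve
\[
  |\psi-W-h(y_0)|_{l+1}\le B\delta,\quad|\psi_y|_l\le B\quad\text{(type I)},
  \qquad\qquad \psi=W\quad\text{(type II)}.
\]
If $\delta$ is small in terms of $M,B,l$, then $|\psi-W|_l\le C$ on the strip, and
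\begin{equation}\label{eq:layer}
  \|\psi(\eta_1)-T_Mh\|_{1,l}\le C\delta^\kappa,\qquad C=C(M,B,l).
\end{equation}
If moreover the strip is of type II, $p$ is odd and $\|h\|_{j,l+2j+2}\le B$, then \eqref{eq:layer} holds in the norm $\|\cdot\|_{j,l}$, with the constant and the threshold for $\delta$ depending also on $j$.
\end{lemma}

\begin{proof}
Let $Z(\eta,y)=T_{\mu(\eta)}h(y)$. Since $I$ is a bounded operator, $\|Z(\eta)\|_{1,l+2}\le C$. Define $\rho$ by
\[
  \psi=W+z,\qquad z=Z-Q(\eta)\tau(y)+\rho .
\]
Then $\rho(\eta_0)=0$, and $\rho(\eta_1)=\psi(\eta_1)-T_Mh$ by \eqref{eq:muQ}. We have
\[
  Z_{y\eta}=-f'(W)\,b_0\mathbf 1_{y>y_0}Z,\qquad (Q\tau)_{y\eta}=b_0f(W).
\]
Substitution in \eqref{eq:null} gives
\begin{equation}\label{eq:rho}
  \rho_{y\eta}+a\Lambda\rho=-bf'(W)\rho-F,
\end{equation}
where
\[
  F=a\Lambda(W+Z-Q\tau)+(b-b_0)f(W)+(b-b_0\mathbf 1_{y>y_0})f'(W)Z-bf'(W)Q\tau+bR
\]
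and $R=f(W+z)-f(W)-f'(W)z$.

Assume that $\|\rho\|_{1,l}\le1$ on the slices up to a given one, so that $|z|_l\le C$ there. We estimate the five terms of $F$ in $L^1_\eta L^2_yH^l$. We use \eqref{eq:muQ}, together with $|W|\le C\delta^{-\kappa}$ and $|b-b_0|\le C\delta$.
\begin{itemize}
\item The first term is $O(\delta^{1-\kappa})$, since $W$ is independent of $\theta$.
\item The second is $O(\delta^{2-p\kappa})=O(\delta^{1-\kappa})$.
\item The third is $O(\delta^{1/2})$, because $\int f'(W)=M$ and the part $y<y_0$ of a slice has length at most $\delta$.
\item The fourth is $O(\delta^{1-\kappa})$.
\item For the fifth, write $R=z^2\int_0^1(1-\lambda)f''(W+\lambda z)\,d\lambda$. We have $|f^{(i)}(x)|\lesssim(1+|x|)^{p-2}$ for $2\le i\le l+2$, so $|R|_l\le C(1+|W|)^{p-2}$. This term is therefore $O(\delta^{1-(p-2)\kappa})=O(\delta^\kappa)$.
\end{itemize}
On an entry curve of type I we have $Z=h(y_0)$, $Z_y=0$ and $|\tau|\le C\delta$. Hence $|\rho|_{l+1}\le C\delta$ and $|\rho_y|_l\le C$ there, and $\mathcal D\le C\delta^{1/2}$. On an entry curve of type II we have $\rho=0$ and $\mathcal D=0$. Lemma \ref{lem:energy} now gives
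\[
  \|\rho(\eta)\|_{1,l}\le C\delta^\kappa+C\int_{\eta_0}^\eta f'(W)\|\rho\|_{1,l}\,d\eta'.
\]
Since $\int f'(W)=M$, Gronwall's lemma yields $\|\rho\|_{1,l}\le C\delta^\kappa$. For small $\delta$ this closes the continuity argument and proves \eqref{eq:layer}.

For the last assertion, apply what we have proved with $l+2j$ in place of $l$. We claim that $\|\partial_y^i\rho\|_{L^\infty H^{l+2j-2i}}\le C\delta^\kappa$ for $0\le i\le j$. This is known for $i=0$. To pass from $i$ to $i+1$, apply $\partial_y^i$ to \eqref{eq:rho} and integrate in $\eta$ from $\eta_0$, where $\rho$ vanishes. On a strip of type II the indicator function equals $1$. Also $b$ is smooth, and $R$ is a polynomial in $z$ with coefficients $O((1+|W|)^{p-2})$. The estimates above thus bound $\partial_y^iF$ by $C\delta^\kappa$ in $L^1_\eta L^\infty_yH^{l+2j-2i-2}$. The terms containing $\rho$ are controlled by the induction hypothesis.
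\end{proof}

\subsection{The train of pulses}
\begin{proposition}\label{pro:train}
Let $L>0$ and $r_*\ge1$. There are $c>0$, $B_0$ and a smooth, compactly supported radial datum $w'$, vanishing for $r\le r_*+c$, with the following property. If $\|v\|_{X^s}\le L$, $\eta'\le-r_*$ and the data of $\psi$ agree with $v+w'$ on $r\ge-\eta'$, then $|\psi|\le B_0$ for $\eta\le\eta'$.
\end{proposition}

\begin{proof}
Take $s$ large in terms of $n$. There is $A=A(L)$ such that the Cauchy data of any such $v$ satisfy
\begin{equation}\label{eq:A}
  |\psi|_{m+2}+|\psi_r|_{m+1}+|\psi_y|_m\le A\qquad\text{at }t=0,\ r\ge1 .
\end{equation}
The datum $w'$ will be supported in $r\le R$, where $R=R(L)>r_*$. For $\eta\le-R$, Lemma \ref{lem:energy} gives
\[
  \|\psi(\eta)\|_{1,m}\le\varepsilon_R+C\int_{-\infty}^\eta|\eta'|^{-\nu}\|\psi(\eta')\|_{1,m}^p\,d\eta',
\]
where $\varepsilon_R\to0$ as $R\to\infty$, uniformly in $v$. For large $R$ it follows that $\|\psi(\eta)\|_{1,m}\le1$ for $\eta\le-R$.

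Choose $\ell\le\min\{1,\ell(A+1)\}$ such that $N=(R-r_*)/\ell$ is an integer, and put $\eta^i=-R+i\ell$. We let $w'$ be the sum of the data of $N$ pulses, with parameters $(\eta^i,M_i,\delta_i)$, $0\le i<N$, and $\delta_i<\ell/2$. Then we can take $c=\ell/2$. The parameters are chosen by induction, so that $\psi$ is bounded on $\eta\le\eta^i$ uniformly in $v$ and $T$. We have just shown this for $i=0$.

Suppose it holds for some $i<N$. By Lemma \ref{lem:persist}, the function $h=\psi(\eta^i)$ satisfies $\|h\|_{1,m+2}\le B_i$. The constant $B_i\ge A$ depends only on $L$ and on the pulses already chosen. The value $h(y_0)$ is given by the data $v$, so $|h(y_0)|_{m+2}\le A$. By \eqref{eq:sweep1} we can fix $M_i$ so large that
\[
  \|T_{M_i}h\|_{L^\infty H^{m+2}}\le A+1 .
\]
Let $W$ be the new pulse. For $\eta^i\le\eta\le\eta^i+\delta_i$, the function $\psi-W$ has the Cauchy data given by $v$. By \eqref{eq:A}, Lemma \ref{lem:layer} applies with $B=B_i$. If $\delta_i$ is small, $\psi$ is therefore bounded across the pulse, and
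\[
  \psi(\eta^i+\delta_i)=T_{M_i}h+z_0,\qquad\|z_0\|_{1,m}\le1 .
\]
Lemma \ref{lem:slab}, with $H=T_{M_i}h$ and constant $A+1$, then bounds $\psi$ up to $\eta=\eta^{i+1}$. Note that this constant, and hence the spacing $\ell$, does not depend on the pulses. All the estimates may be stopped at any $\eta'$, and the proof is complete.
\end{proof}

We record a consequence of a bound $|\psi|\le B_0$ on a region $\eta\le\eta'\le-1$. On this region $u$ is bounded and $r\ge t+1$, so that
\begin{equation}\label{eq:outer}
  \|f(u(t))\|_{L^2(r\ge t-\eta')}\le C(B_0)(1+t)^{\frac12-\sigma}.
\end{equation}
The right hand side is integrable in $t$. It remains to control the interior region.

\section{Global solutions outside a ball}\label{sec:ext}

We prove Theorem \ref{the:ext}. Let $w'$ be given by Proposition \ref{pro:train} with $r_*=1$. We obtain $w$ by adding to $w'$ the datum of one more pulse, adjacent to the obstacle, with parameters $(-1-\delta,M,\delta)$ and $\delta<c$.

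Let $h=\psi(-1-\delta)$. By Proposition \ref{pro:train} and Lemma \ref{lem:persist},
\[
  \|h\|_{1,m+2}+\|h\|_{2,m}\le B,
\]
with $B$ independent of $v$, $T$, $M$ and $\delta$. The Dirichlet condition and \eqref{eq:A} give $|h(y_0)|_m\le A\delta$. Applying \eqref{eq:sweep2} with $j=0$ to $h-h(y_0)$, we find
\[
  \|T_Mh\|_{1,m}\le CM^{-\vartheta}B+C_MA\delta .
\]
Let $\epsilon>0$. Choose first $M$ large and then $\delta$ small. By Lemma \ref{lem:layer}, $\psi$ is uniformly bounded on $\eta\le-1$, and
\[
  \|\psi(-1)\|_{1,m}\le\epsilon .
\]

Now consider the region $1\le r\le t+1$, and let $l=m-1>k$. Since $p$ is supercritical, we can fix $0<\varepsilon\le1$ with $(n-2)(p-1)>4+2\varepsilon$. Let $Y(T)$ be the left hand side in Lemma \ref{lem:mor}, and put $G(t)=\|r^{-(1+\varepsilon)/2}\psi_r(t)\|_{L^2H^l}$. Integrating from $r=1$, we get
\[
  |\psi(t,r)|_l\le r^{1/2}Y(T),\qquad|\psi(t,r)|_l\le r^{1+\varepsilon/2}G(t).
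\]
Hence, by \eqref{eq:moser},
\[
  r^{-\sigma}|f(\psi)|_l\lesssim r^{-\sigma+\frac p2+1+\varepsilon}\,Y(T)^{p-2}G(t)^2 .
\]
By the choice of $\varepsilon$, the exponent of $r$ is less than $-\frac12$. Thus
\[
  \|r^{-\sigma}f(\psi)\|_{L^1_tL^2_rH^l}\lesssim Y(T)^p,
\]
and Lemma \ref{lem:mor} gives $Y(T)\le C\epsilon+CY(T)^p$. Since $Y$ is continuous and $Y(0)=0$, we conclude that $Y(T)\le2C\epsilon$ if $\epsilon$ is small in terms of $n$ and $p$.

In this region, therefore, $|u|\lesssim\epsilon r^{\frac12-k}\le\epsilon$ and $\|f(u)\|_{L^1L^2}\lesssim\epsilon^p$. Together with \eqref{eq:outer}, this bounds the norms in \eqref{eq:regular} uniformly in $v$ and $T$. The proof of Theorem \ref{the:ext} is complete.

\section{Global solutions on the whole space}\label{sec:whole}

In this section $p$ is odd. Without the obstacle, a wave left behind the last pulse can focus at the origin, so it must be small together with many derivatives. For this reason we prescribe the last pulse on an incoming cone, rather than at $t=0$.

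\begin{proposition}\label{pro:last}
There are integers $j_0,l_0$, depending only on $n$, such that for each $B$ there are a smooth radial datum $w''$, supported in $2<r<3$, and a constant $C(B)$ with the following property. Let $u$ be a smooth solution on $[0,T]\times\R^n$ whose data equal $w''$ in a neighbourhood of $\{r\le3\}$. Assume that $\|\psi(-3)\|_{j_0,l_0}\le B$. Then on the region $\eta\ge-3$,
\[
  \|u\|_{L^\infty_{t,x}}+\|f(u)\|_{L^1L^2}\le C(B).
\]
\end{proposition}

\begin{proof}
Let $W$ be the pulse with parameters $(-3,M,\delta)$, where $\delta<1/5$, extended by zero. Let $U(\eta,y)$ be the radial solution of \eqref{eq:null} on the type II strip $-3\le\eta\le-2$ with $T=0$, such that
\[
  U(-3,y)=0,\qquad U(\eta,-1)=W(\eta).
\]
This is a semilinear Goursat problem in two variables. Its solution is smooth and exists as long as it stays bounded, and Steps 1 and 2 below provide the bound.

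Fix a smooth function $\chi(r)$ which equals $1$ for $r\ge5/2$ and vanishes near $r\le2$. Let $w''$ be the Cauchy datum of $\chi r^{-k}U$ at $t=0$, extended by zero. It is smooth, since $U$ vanishes near $\eta=-3$.

Now let $u$ be as in the statement. Joining $U$ for $t\le0$ to $\psi$ for $t\ge0$, we obtain a smooth solution on the type II strip $-3\le\eta\le-5/2$. We let $\phi$ denote either this solution or $U$ itself. In both cases $h=\phi(-3)$ vanishes near $y=-1$ and satisfies $\|h\|_{j_0,l_0}\le B$. Put $q=2n+2$, and let $\epsilon>0$ be small.

\emph{Step 1: crossing the pulse.} Take $j_0,l_0$ large in terms of $q$. Choose $M$ large by \eqref{eq:sweep2}, and then $\delta$ small by the last part of Lemma \ref{lem:layer}. Then $\phi$ is bounded across the pulse, and
\begin{equation}\label{eq:step1}
  \sum_{j\le q}\|D^j\phi_y(-3+\delta)\|_{L^2H^{3q}}\le\epsilon .
\end{equation}

\emph{Step 2: the rest of the strip.} For $\eta\ge-3+\delta$ we have $\phi=0$ on the entry curve. Lemma \ref{lem:energy}, \eqref{eq:moser} and a continuity argument give $\|\phi(\eta)\|_{1,3q}\lesssim\epsilon$. We claim that, for these $\eta$,
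\begin{equation}\label{eq:step2}
  \|\partial_\eta^iD^j\phi_y(\eta)\|_{L^2H^{3q-2i-2j}}
  +\|\partial_\eta^iD^j\phi(\eta)\|_{L^\infty H^{3q-2i-2j}}\lesssim\epsilon,\qquad i+j\le q .
\end{equation}
Every slice contains $[-1,-\frac12]$, and $\partial_\eta^i\phi$ vanishes at $y=-1$. Hence the second norm is controlled by the first norms of order at most $j$ in $D$, and it suffices to estimate those.

For $i=0$ we use induction on $j$. Integrate the identity
\[
  \partial_\eta D^j\phi_y=-D^j\big(a\Lambda\phi+bf(\phi)\big)
\]
in $\eta$, starting from \eqref{eq:step1}. Since $D\phi=y\phi_y$, the right hand side involves only $\phi$ and $D^{j'}\phi_y$ with $j'<j$, and at most two further angular derivatives. In each product we place the factor of highest order in $L^2_y$ and the others in $L^\infty_y$. For $i\ge1$ we use induction on $i$, applying $\partial_\eta^{i-1}$ to the same identity. This proves \eqref{eq:step2}.

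\emph{Step 3: the interior.} Let $\zeta(\eta)$ be smooth, with $\zeta=0$ for $\eta\le-2.8$ and $\zeta=1$ for $\eta\ge-2.6$. The function $z=\zeta u$ solves
\[
  \square z+z^p=F,\qquad F=r^{-k}\big(4\zeta'y^2\psi_y+(\zeta^p-\zeta)r^{-\sigma}\psi^p\big).
\]
On the support of $F$ we have $r\simeq1+t\simeq|y|^{-1}$. There, Cartesian derivatives are combinations of $\partial_\eta$, $D$ and rotations, with bounded coefficients. Moreover $dx\,dt=\frac12r^{2k}y^{-2}dy\,d\eta\,d\theta$. Thus \eqref{eq:step2} implies
\[
  \|F\|_{L^1H^{2n}(\R^n)}\lesssim\|(1+t)F\|_{L^2H^{2n}(\R^n)}\lesssim\epsilon .
\]
The data of $z$ are those of $\zeta\chi r^{-k}U$. By \eqref{eq:step2} applied to $U$, they are $O(\epsilon)$ in $H^{2n+1}\times H^{2n}$.

We recall the Strichartz estimate \cite{KT}. If $2\le q_1<\infty$, $2\le q_2<\infty$ and $\frac1{q_1}+\frac{n-1}{2q_2}<\frac{n-1}4$, then
\[
  \|z\|_{L^{q_1}L^{q_2}}\lesssim\|(z,z_t)(0)\|_{\dot H^\alpha\times\dot H^{\alpha-1}}
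  +\|\square z\|_{L^1\dot H^{\alpha-1}},\qquad \alpha=\frac n2-\frac1{q_1}-\frac n{q_2}.
\]
For supercritical odd $p$ we may take $(q_1,q_2)=(p-1,n(p-1))$, and then $1<\alpha<n/2$. Put
\[
  Y(T)=\|\partial_{t,x}z\|_{L^\infty H^{2n}(\R^n)}
  +\sum_{|\beta|\le n}\|\partial_x^\beta z\|_{L^{p-1}L^{n(p-1)}},
\]
with norms taken on $[0,T]$. A derivative of $z^p$ of order at most $2n$ is a sum of products of $p$ factors. In each product, place the factor of highest order in $L^\infty L^{2n/(n-2)}$. The others have order at most $n$, and we place them in $L^{p-1}L^{n(p-1)}$. This gives $\|z^p\|_{L^1H^{2n}}\lesssim Y(T)^p$. The energy and Strichartz estimates therefore yield
\[
  Y(T)\le C\epsilon+CY(T)^p .
\]
If $\epsilon$ is small in terms of $n$ and $p$, then $Y(T)\lesssim\epsilon$ by continuity. Hence $z$ is bounded and $\|z^p\|_{L^1L^2}\lesssim\epsilon^p$.

Finally, $u=z$ for $\eta\ge-2.6$, while $\psi$ is bounded for $-3\le\eta\le-2.6$ by Steps 1 and 2. On the latter region we argue as in \eqref{eq:outer}.
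\end{proof}

\subsection{Proof of Theorem \ref{the:whole}}
By the scaling $u\mapsto\lambda^{2/(p-1)}u(\lambda t,\lambda x)$ we may assume that $v$ vanishes for $|x|<4$. The smooth approximations of $v$ can then be chosen to vanish for $|x|\le7/2$.

Let $w'$ be given by Proposition \ref{pro:train} with $r_*=3$. If the data of $u$ agree with $v+w'$ on $r\ge3$, then $\psi$ is uniformly bounded on $\eta\le-3$. By Lemma \ref{lem:persist} we have $\|\psi(-3)\|_{j_0,l_0}\le B$, where $B$ is independent of $v$ and $T$. This requires only that $s$ be large in terms of $n$.

Let $w''$ be given by Proposition \ref{pro:last} for this $B$, and put $w=w'+w''$. That proposition and \eqref{eq:outer} bound the norms in \eqref{eq:regular} uniformly, and the theorem follows.

\section{Blow up from a scattering state}\label{sec:blow}

We prove Theorem \ref{the:blow} with time reversed. We use the following consequence of \cite[Theorem 1.1 and Proposition 2.4]{CIP}. For the three pairs $(n,p)$ in question there is $\rho_*>1$ such that, for any $x_*\in\R^n$, the equation has a smooth solution $u^*$ on
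\[
  \{t>-1,\ |x-x_*|<\rho_*(t+1)\}
\]
which is radial about $x_*$ and is unbounded on the cone $|x-x_*|\le t+1$ as $t\downarrow-1$.

Fix $1<\rho_1<\rho_2<\rho_*$ and a point $x_*$ with $|x_*|=3+\rho_1$. Choose smooth compactly supported data, radial about $x_*$, which agree with those of $u^*$ for $|x-x_*|\le\rho_2$. We claim that they have a smooth solution $\tilde u$ on
\[
  E=\{t\ge0,\ \eta\le-3\},
\]
and that $r^k\tilde u$ is bounded there.

As in \cite[Section 3.1]{Dan}, replace $f$ by a Lipschitz truncation at a high level. This gives a global solution $\tilde u$, radial about $x_*$, whose energy is bounded independently of the level. It agrees with $u^*$ for $|x-x_*|\le\rho_2-t$. On $E$ we have $|x-x_*|\ge t-\rho_1$, so at the remaining points of $E$ we have $|x-x_*|\ge(\rho_2-\rho_1)/2$. The solution vanishes for $|x-x_*|\ge t+C$. Integrating its radial derivative over an interval of bounded length, we get $|\tilde u|\le C|x-x_*|^{-k}$ at these points. If the level is high enough, the truncation is thus inactive on $E$. Since $E$ contains the backward light cone of each of its points, the claim follows.

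By Lemma \ref{lem:persist}, the norms $\|r^k\tilde u(\eta)\|_{1,m}$ are bounded for $\eta\le-3$. Let $\chi_1$ be smooth, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For $0<2c<\rho_1-1$, let $v$ be the Cauchy datum at $t=0$ of
\[
  \chi_1\Big(\frac{\eta+3}c\Big)\tilde u .
\]
It vanishes for $r\le3+c$, and it agrees with the data of $u^*$ for $|x-x_*|\le1$.

Any solution with data $v$ on $r\ge3$ equals $\tilde u$ for $\eta\le-3-2c$. On the entry curve, $|\psi|_{m+1}+|\psi_y|_m$ is bounded uniformly in $c$, because $\partial_y$ annihilates the cutoff. Lemma \ref{lem:slab}, with $H=0$, then shows that for small $c$ the function $\psi$ is bounded up to $\eta=-3$. Fix such a $c$. By Lemma \ref{lem:persist}, Proposition \ref{pro:last} and \eqref{eq:outer}, the datum $v+w''$ is regular for a suitable $w''$ supported in $2<r<3$.

For negative times, the solution with this datum coincides with $u^*$ on the cone $|x-x_*|\le t+1$ as long as it exists. It therefore blows up at some time in $[-1,0)$. Reversing time, we obtain Theorem \ref{the:blow}.

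\end{document}
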